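\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmL}{Theorem}
\renewcommand{\thethmL}{\Alph{thmL}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Cb}{{\mathbb C}}
\newcommand{\hb}{{\mathbf h}}
\newcommand{\Bw}{{\widetilde{\mathcal B}}}
\newcommand{\Lt}{{\widetilde{\mathcal L}}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[The Ostrowski skew-product: a short proof]{The Ostrowski skew-product: a short proof of the spectral gap, limit laws and dimension bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

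\begin{abstract}
Berth\'e and Lee proved that the transfer operator of the Ostrowski map has a spectral gap, and deduced exponential mixing, a central limit theorem and bounds on the Hausdorff dimension of a bounded digit set. We give short proofs of these results. The gap comes from a maximum principle applied to a single iterate: after division by Ito's density, an eigenfunction whose eigenvalue has modulus at least one must be largest at the origin. The dimension bounds come from a projection and a one-step contraction inequality, which also improves the upper bound.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Ostrowski map of the square $I^2=[0,1)^2$,
\[ S(x,y)=(\{1/x\},\{y/x\}), \qquad S(0,y)=(0,0). \]
Along an orbit $(x_k,y_k)=S^k(x,y)$, the integers $a_k=\lfloor 1/x_{k-1}\rfloor$ are the partial quotients of $x$, and the integers $b_k=\lfloor y_{k-1}/x_{k-1}\rfloor$ are the digits of $y$ in the Ostrowski numeration attached to $x$. They govern the approximation of $y$ by multiples of $x$ modulo $1$. Ito \cite{Ito} introduced the map and found its invariant density. Its spectral theory is due to Berth\'e and Lee \cite{BL}, whose three main theorems we prove again here.

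\subsection{Earlier approaches}

In \cite{BL}, which builds on Mayer \cite{Mayer}, the spectral gap is derived from Krasnoselski\u{\i}'s theory of positive operators. The required positivity rests on the irreducibility of a Markov partition, the Earle--Hamilton fixed point theorem and the density of periodic points, which itself needs estimates for cylinders of every depth. One may also treat $S$ as a Gibbs--Markov map, as in Aaronson--Denker \cite{AD}. That route needs contraction and distortion bounds for iterated branches, a Doeblin--Fortet inequality and a quasi-compactness theorem, and it leads to a different function space.

Our proof of the gap uses none of these ingredients, and it never iterates $S$. It relies on the fact that the inverse branches
\[ \hb_{a,b}(x,y)=\Big(\frac1{a+x},\frac{b+y}{a+x}\Big), \qquad a\ge1,\quad 0\le b\le a, \]
become constant as $a\to\infty$. In particular, \emph{the origin is a limit of first preimages of every point}. The maximum of a normalised eigenfunction passes to all preimages, so it reaches the origin in one step. This is Lemma \ref{key}, which replaces the whole positivity argument.

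Maximum principles for normalised transfer operators are classical, see Walters \cite{Walters}. The idea of using a point that can be approached from every state goes back to Norman \cite{Norman}, and it has been applied to Gauss' problem, see \cite{IG}. What we add is the observation that for $S$ it gives the gap at once. The function space, the operator and the use of Montel's theorem are those of \cite{Mayer,BL}; compare Morris \cite{Morris} for the Gauss map.

\subsection{Set up and main results}

Let $\Delta_0=\{y<x\}$ and $\Delta_1=\{x<y\}$ be the two open triangles of the square, and write $b^*=\min(b,1)$. Let $\Omega\subset\Cb^2$ be an admissible domain (Definition \ref{adm}), for instance the one in \cite[Proposition 4.1]{BL}. Let $\Bw$ be the Banach space of pairs $\Phi=(\Phi_0,\Phi_1)$ of bounded holomorphic functions on $\Omega$, with the supremum norm. We denote by $\kappa\Phi$ the function equal to $\Phi_i$ on $\Delta_i$.

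An observable $f:I^2\to\Rb$ has \emph{moderate growth} if each $f\circ\hb_{a,b}$, defined where $\hb_{a,b}$ is an inverse branch of $S$ in $\Delta_0\cup\Delta_1$, extends to a holomorphic function $f_{a,b}$ on $\Omega$, and $|f_{a,b}|\le C_f\log(1+a)$ for some constant $C_f$. This class contains the real elements of $\kappa(\Bw)$, and the real functions of $(a_1,b_1)$ that are $O(\log(1+a_1))$. For such an $f$, the generalised transfer operator is
\begin{equation}\label{op}
(\Lt_{s,w}\Phi)_i=\sum_{a\ge1}\ \sum_{b=0}^{a-i}\frac{e^{wf_{a,b}}}{(a+x)^{3s}}\;\Phi_{b^*}\circ\hb_{a,b},\qquad i=0,1.
\end{equation}

\begin{thmL}[see Theorem \ref{spectrum}]\label{A}
For $(s,w)$ near $(1,0)$, the operator $\Lt_{s,w}$ is compact on $\Bw$. It has an algebraically simple eigenvalue $\lambda_{s,w}$, and the rest of its spectrum lies in a disc of radius less than $|\lambda_{s,w}|$ about $0$. For real $(s,w)$, this eigenvalue and its eigenfunction are positive.
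\end{thmL}

Let $m$ be the Lebesgue measure on $I^2$, and define Ito's measure $\mu$ by
\[ d\mu=\kappa\rho\,dm,\qquad \rho=\frac1{2\log2}\Big(\frac{x+3}{(1+x)^2},\ \frac{x+2}{(1+x)^2}\Big). \]
We write $S_nf=\sum_{k=0}^{n-1}f\circ S^k$.

\begin{thmL}[see Theorems \ref{mixing} and \ref{clt}]\label{B}
The measure $\mu$ is an invariant probability measure, exponentially mixing on $\kappa(\Bw)$. Let $f$ have moderate growth and $\int f\,d\mu=0$, and suppose that $f$ is not almost everywhere equal to $g-g\circ S$ with $g\in\kappa(\Bw)$. Then there is $\sigma>0$ such that, for all $z\in\Rb$,
\[ \mu\Big\{\frac{S_nf}{\sqrt n}\le z\Big\}\longrightarrow\frac1{\sigma\sqrt{2\pi}}\int_{-\infty}^ze^{-t^2/2\sigma^2}\,dt . \]
\end{thmL}

Finally, for $N\ge2$, let $E_N$ be the set of points with $1\le a_k\le N$ and $b_k=a_k-1$ for all $k$. For real $s$, let $\Lt_{N,s}$ be obtained from $\Lt_{s,0}$ by keeping only these digits. Let $\lambda_{N,s}$ be its spectral radius, which is also its dominant eigenvalue (Remark \ref{constrained}).

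\begin{thmL}[see Propositions \ref{upper} and \ref{lower}]\label{C}
There is a unique real $s_1$ with $\lambda_{N,s_1}=1$, and
\[ \frac{3s_1}2\le\dim_HE_N\le\min\Big\{3s_1,\ \frac{3s_1+1}2\Big\}. \]
\end{thmL}

The upper bound in \cite{BL} is $\min\{s_2,3s_1\}$, where $(N+1)^{2s_2}\lambda_{N,s_2}=1$. This equation has no real solution (Remark \ref{s2}), so that bound amounts to $3s_1$ and is contained in Theorem \ref{C}.

\medskip

The operator is set up in \S\ref{sec:system}, and its spectrum is studied in \S\ref{sec:spectrum}. The central limit theorem is proved in \S\ref{sec:clt} and the dimension bounds in \S\ref{sec:dim}. Two short computations are left to \S\ref{sec:app}. Beyond textbook analysis and the basic identities for continued fractions, the proofs use only the perturbation theorem for a simple eigenvalue, which is stated in \S\ref{sec:spectrum}.

\section{The Ostrowski dynamical system}\label{sec:system}

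\subsection{Inverse branches}

Let $z=(x,y)\in\Delta_i$. Its preimages under $S$ are the points $\hb_{a,b}(z)$ that lie in the square. The condition for this is $b+y<a+x$, that is, $b\le a-i$. Such a point lies below the diagonal exactly when $b=0$. Hence
\begin{equation}\label{markov}
\hb_{a,b}(\overline{\Delta}_i)\subset\overline{\Delta}_{b^*}\qquad(0\le b\le a-i).
\end{equation}
The Jacobian of $\hb_{a,b}$ has modulus $(a+x)^{-3}$. Changing variables on each branch gives, for $\phi\in L^1(m)$, $\Phi\in\Bw$ and small purely imaginary $w$,
\begin{equation}\label{dual}
\int(\phi\circ S)\,e^{wf}\,\kappa\Phi\,dm=\int\phi\;\kappa(\Lt_{1,w}\Phi)\,dm .
\end{equation}
Put $\Lt=\Lt_{1,0}$ and $\ell(\Phi)=\int\kappa\Phi\,dm$. Then \eqref{dual} gives $\ell\circ\Lt=\ell$.

\begin{lem}[Ito]\label{ito}
One has $\Lt\rho=\rho$ and $\ell(\rho)=1$.
\end{lem}

This is a telescoping sum, see \S\ref{sec:app}. By \eqref{dual}, it follows that $\mu$ is an invariant probability measure.

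\subsection{Complex domain}

\begin{defn}\label{adm}
A bounded domain $\Omega\subset\Cb^2$ is \emph{admissible} if it contains $[0,1]^2$, the set $\Omega\cap\Rb^2$ is connected, $\Re x>-1$ on $\overline\Omega$, and $\hb_{a,b}(\overline\Omega)\subset\Omega$ for all $(a,b)$.
\end{defn}

\begin{prop}\label{domain}
The domain $\{|x-1|<5/4,\ |y|<2|x+2|\}$ is admissible.
\end{prop}

The proof is in \S\ref{sec:app}. From now on $\Omega$ is any admissible domain. We have $|a+x|\asymp a$ on $\Omega$, and complex powers of $a+x$ are taken with the principal branch. The pairs $\rho$ and $1/\rho$ belong to $\Bw$, products and quotients being taken componentwise. By the identity theorem, $\kappa$ is injective and the $f_{a,b}$ are real on $\Omega\cap\Rb^2$.

\section{Spectrum of the generalised transfer operator}\label{sec:spectrum}

\begin{lem}\label{compact}
Near $(1,0)$, the operator $\Lt_{s,w}$ is compact and depends holomorphically on $(s,w)$.
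\end{lem}

\begin{proof}
For $(s,w)$ near $(1,0)$, the weights in \eqref{op} are $O(a^{-5/2})$ uniformly on $\Omega$, and there are at most $a+1$ of them for each $a$. So the series converges uniformly in operator norm, and its sum is holomorphic in $(s,w)$.

Since $\hb_{a,b}=(0,b/a)+O(1/a)$ on $\Omega$, and the segment $\{0\}\times[0,1]$ lies in $\Omega$, all the sets $\hb_{a,b}(\Omega)$ lie in one compact set $K\subset\Omega$. Thus $\|\Lt_{s,w}\Phi\|\le C\max_i\sup_K|\Phi_i|$. By Montel's theorem, every bounded sequence in $\Bw$ has a subsequence that converges uniformly on $K$. Its image therefore converges in $\Bw$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}[Maximum principle]\label{key}
If $\Lt\Phi=\lambda\Phi$ with $\Phi\ne0$ and $|\lambda|\ge1$, then $\lambda=1$ and $\Phi$ is a multiple of $\rho$.
\end{lem}

\begin{proof}
On the compact space $X=\{(i,z):i\in\{0,1\},\ z\in\overline\Delta_i\}$, consider the continuous function $g(i,z)=\Phi_i(z)/\rho_i(z)$. Since $\Lt\rho=\rho$, the eigenvalue equation says that $\lambda g(i,z)$ is an average, with strictly positive weights, of the numbers
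\[ g\big(b^*,\hb_{a,b}(z)\big),\qquad a\ge1,\quad0\le b\le a-i. \]
These are values of $g$ on $X$, by \eqref{markov}.

Let $\xi=(i,z)$ be a point where $|g|$ attains its maximum $M>0$. An average of numbers of modulus at most $M$ has modulus at least $M$ only if they are all equal. So each of the numbers above equals $\lambda g(\xi)$. Taking $b=0$ and letting $a\to\infty$, we get
\[ g(o)=\lambda g(\xi),\qquad\text{where } o=\big(0,(0,0)\big)\in X. \]
Hence $|g|$ is also maximal at $o$, and the choice $\xi=o$ gives $\lambda=1$.

In particular, no nonzero fixed vector of $\Lt$ vanishes at $o$. The fixed vector $\Phi-g(o)\rho$ does vanish there, so it is zero.
\end{proof}

\begin{thm}\label{spectrum}
There are $C>0$ and $0<\theta<1$ such that, for $(s,w)$ near $(1,0)$ and $n\ge1$,
\begin{equation}\label{dec}
\Lt_{s,w}^n=\lambda_{s,w}^n\Pc_{s,w}+\Rc_{s,w}^n,\qquad\|\Rc_{s,w}^n\|\le C\theta^n,\qquad|\lambda_{s,w}|>\theta .
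\end{equation}
Here $\Pc_{s,w}$ is a projection of rank one, $\Pc_{s,w}\Rc_{s,w}=\Rc_{s,w}\Pc_{s,w}=0$, and all terms are holomorphic in $(s,w)$. Moreover $\lambda_{1,0}=1$ and $\Pc_{1,0}\Phi=\ell(\Phi)\rho$. For real $(s,w)$, the eigenvalue $\lambda_{s,w}$ is positive and the eigenfunction $\Pc_{s,w}\rho$ is positive on $\Omega\cap\Rb^2$.
\end{thm}

\begin{proof}
Both summands of $\Bw=\Cb\rho\oplus\ker\ell$ are invariant under $\Lt$. On $\ker\ell$, the operator is compact and, by Lemma \ref{key}, has no eigenvalue of modulus at least $1$. Its spectral radius there is thus smaller than some $\theta<1$. This proves the decomposition at $(1,0)$.

We now apply the perturbation theorem \cite[Ch.~IV, \S3 and Ch.~VII, \S1]{Kato}. It says that if one member of a holomorphic family of bounded operators has the algebraically simple eigenvalue $1$, and the rest of its spectrum lies in the open disc of radius $\theta<1$, then nearby members have a decomposition \eqref{dec} with holomorphic terms. (The operators $\Pc$ and $\Rc^n$ are Cauchy integrals of the resolvent over a small circle about $1$ and over the circle of radius $\theta$.)

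For positivity, note that $\Pc_{s,w}\rho$ is uniformly close to $\rho$, so it has positive real part on $\Omega\cap\Rb^2$. For real $(s,w)$, each $\Lt_{s,w}^n\rho$ is positive on that set. By \eqref{dec}, the ratios of consecutive terms tend to $\lambda_{s,w}$, which is therefore positive. Hence $\Pc_{s,w}\rho=\lim\lambda_{s,w}^{-n}\Lt_{s,w}^n\rho$ is real, and so positive, on $\Omega\cap\Rb^2$.
\end{proof}

Together with Lemma \ref{compact}, this proves Theorem \ref{A}.

\begin{thm}\label{mixing}
For $\phi\in L^1(m)$ and $\psi=\kappa\Psi$ with $\Psi\in\Bw$,
\[ \int(\phi\circ S^n)\,\psi\,d\mu=\int\phi\,d\mu\int\psi\,d\mu+O\big(\theta^n\|\phi\|_{L^1}\|\Psi\|\big). \]
\end{thm}

\begin{proof}
By \eqref{dual}, the left side equals $\int\phi\,\kappa(\Lt^n(\Psi\rho))\,dm$. By \eqref{dec}, we have $\Lt^n(\Psi\rho)=(\int\psi\,d\mu)\rho+O(\theta^n\|\Psi\|)$.
\end{proof}

\section{Central limit theorem}\label{sec:clt}

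As in \cite{BL}, we use Nagaev's method \cite{Nagaev}. The variance is identified by Gordin's decomposition \cite{Gordin}. An observable of moderate growth belongs to $L^2(\mu)$, because $m\{a_1=a\}\le a^{-2}$.

\begin{thm}\label{clt}
Let $f$ have moderate growth and $\int f\,d\mu=0$. Then the limit $\sigma^2=\lim\frac1n\int(S_nf)^2d\mu$ exists, and $S_nf/\sqrt n$ converges in law under $\mu$ to the centred normal distribution of variance $\sigma^2$. If $\sigma=0$, then $f=g-g\circ S$ almost everywhere for some $g\in\kappa(\Bw)$.
\end{thm}

\begin{proof}
Write $\lambda(w)=\lambda_{1,w}$. For small imaginary $w$, \eqref{dual} and \eqref{dec} give
\begin{equation}\label{char}
\int e^{wS_nf}d\mu=\ell(\Lt_{1,w}^n\rho)=c(w)\lambda(w)^n+r_n(w),
\end{equation}
where $c$, $\lambda$ and $r_n$ are holomorphic on a fixed disc about $0$, with $c(0)=\lambda(0)=1$ and $r_n=O(\theta^n)$. By Cauchy's estimates, $r_n'(0)$ and $r_n''(0)$ are bounded. Differentiating \eqref{char} once at $0$ gives $0=n\lambda'(0)+O(1)$, so $\lambda'(0)=0$. Differentiating twice gives $\int(S_nf)^2d\mu=n\lambda''(0)+O(1)$, so $\lambda''(0)=\sigma^2$. At $w=it/\sqrt n$, the right side of \eqref{char} therefore tends to $e^{-\sigma^2t^2/2}$, and L\'evy's continuity theorem applies.

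For the last assertion, let $F=\partial_w\Lt_{1,w}\rho\,|_{w=0}\in\Bw$. Differentiating \eqref{dual} gives $\int(\phi\circ S)f\,d\mu=\int\phi\,\kappa F\,dm$ for bounded $\phi$. In particular $\ell(F)=0$, so the series $U=\sum_{n\ge0}\Lt^nF$ converges in $\Bw$. Put $g=-\kappa(U/\rho)$ and $d=f-g+g\circ S$. Then
\[ \int(\phi\circ S)\,d\;d\mu=\int\phi\;\kappa(F+\Lt U-U)\,dm=0 \]
for all bounded $\phi$, and hence for all $\phi\in L^2(\mu)$. So the functions $d\circ S^k$ are pairwise orthogonal, and $\int(S_nd)^2d\mu=n\int d^2\,d\mu$. Since $S_nd-S_nf$ is uniformly bounded, $\sigma^2=\int d^2\,d\mu$. Thus $\sigma=0$ forces $d=0$.
\end{proof}

This completes the proof of Theorem \ref{B}.

\section{Hausdorff dimension estimates}\label{sec:dim}

In this section, implied constants may depend on $N$, on $\Omega$ and on the exponents, but not on words or their lengths.

For a word $u=a_1\cdots a_n$ on $\{1,\dots,N\}$, let $q(u)=q_n$ be the denominator of $[0;a_1,\dots,a_n]$, with $q(\emptyset)=1$. We recall the standard facts about continuants. If $x_{k-1}=1/(a_k+x_k)$ and $x'_{k-1}=1/(a_k+x'_k)$ for $1\le k\le n$, then
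\begin{equation}\label{cf}
x_0\cdots x_{n-1}=\frac1{q_n+q_{n-1}x_n},\qquad |x_0-x_0'|=|x_n-x_n'|\prod_{k<n}|x_kx_k'| .
\end{equation}
Moreover $q(u)q(v)\le q(uv)\le2q(u)q(v)$ and $2^{\lfloor n/2\rfloor}\le q(u)\le(N+1)^n$.

\begin{lem}\label{Z}
Let $Z_n(t)=\sum_{|u|=n}q(u)^{-t}$. For every real $s$, one has $Z_n(3s)\asymp\lambda_{N,s}^n$. There is a unique $s_1$ with $\lambda_{N,s_1}=1$, and it is positive.
\end{lem}

\begin{proof}
By \eqref{cf}, $\Lt_{N,s}^n$ is a sum of composition operators indexed by the words of length $n$, with weights $(q_n+q_{n-1}x)^{-3s}$. On $\Omega$ we have $|q_n+q_{n-1}x|\asymp q_n$. Testing on $\mathbf 1=(1,1)$ at $x=0$ for the lower bound, we get $\|\Lt_{N,s}^n\|\asymp Z_n(3s)$. Hence $\lambda_{N,s}=\lim Z_n(3s)^{1/n}$. Since $Z_{n+k}\asymp Z_nZ_k$, Fekete's lemma gives the first claim. The bounds on $q(u)$ show that $\lambda_{N,s}$ is continuous and strictly decreasing in $s$, with limit $0$ at $+\infty$. As $\lambda_{N,0}=N$, the second claim follows.
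\end{proof}

Put $\tau=3s_1$, so that $Z_n(\tau)\asymp1$.

\begin{prop}\label{upper}
One has $\dim_HE_N\le\min\{\tau,(\tau+1)/2\}$.
\end{prop}

\begin{proof}
Let $z=(x,y)$ and $z'=(x',y')$ be points of $E_N$ with the same first digits, and let $z_1=(x_1,y_1)$, $z_1'=(x_1',y_1')$ be their images under $S$. The formula for $\hb_{a,b}$ gives
\[ x-x'=-xx'(x_1-x_1'),\qquad y-y'=x\big[(y_1-y_1')-y'(x_1-x_1')\big]. \]
Since $x_1'\ge1/(N+1)$, we have $(N+2)x'+y'\le N+2$. In the norm $|(\xi,\eta)|_N=(N+2)|\xi|+|\eta|$, it follows that
\[ |z-z'|_N\le x\,|z_1-z_1'|_N . \]
Iterate this inequality and use \eqref{cf}. The points of $E_N$ whose partial quotients begin with $u$ then lie in a rectangle of width $q(u)^{-2}$ and height $(N+3)/q(u)$.

The rectangles with $|u|=n$ cover $E_N$, and the sum of the $\tau$-th powers of their diameters is $O(Z_n(\tau))=O(1)$. Each rectangle is also covered by $(N+3)q(u)$ squares of side $q(u)^{-2}$. The sum of the $(\tau+1)/2$-th powers of the diameters of all these squares is again $O(Z_n(\tau))$. Letting $n\to\infty$ gives both bounds.
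\end{proof}

\begin{prop}\label{lower}
One has $\dim_HE_N\ge\tau/2$.
\end{prop}

\begin{proof}
Let $C_N$ be the Cantor set of irrationals in $(0,1)$ with all partial quotients at most $N$. We first show that $E_N$ projects onto $C_N$. Let $x\in C_N$, with partial quotients $a_k$ and Gauss orbit $x_k>0$. Each map $y\mapsto(a_k-1+y)/(a_k+x_k)$ sends $[0,1]$ into $[0,1)$. By compactness, there is a sequence $(y_k)$ in $[0,1]$ with $y_{k-1}=(a_k-1+y_k)/(a_k+x_k)$ for all $k\ge1$. All its terms are less than $1$, so $(x_k,y_k)$ is an orbit of $S$, and $(x,y_0)\in E_N$.

It remains to see that $\dim_HC_N\ge\tau/2$. This is classical, see Good \cite{Good}, and we include the argument. Cover $C_N$ by finitely many nonempty relatively open sets $V_j$. Each has at least two points. Let $u_j$ be the longest common prefix of the continued fractions of the points of $V_j$. The $N$ parts of $C_N$ given by the first partial quotient are disjoint compact sets, hence at positive distance from each other. So \eqref{cf} yields $\diam V_j\gg q(u_j)^{-2}$. For large $n$, every word of length $n$ begins with some $u_j$. Therefore
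\[ 1\ll Z_n(\tau)\le\sum_jq(u_j)^{-\tau}Z_{n-|u_j|}(\tau)\ll\sum_j(\diam V_j)^{\tau/2}, \]
with constants independent of the cover. As $C_N$ is compact, its Hausdorff measure in dimension $\tau/2$ is positive.
\end{proof}

Theorem \ref{C} is proved. We close with three remarks that compare it with \cite{BL}.

\begin{rem}\label{s2}
One has $(N+1)^{2s}\lambda_{N,s}>1$ for every real $s$, so no $s_2$ exists. For $s=0$ the value is $N$. For $s>0$, the word $1\cdots1$ has $q\le2^n$, so the value is at least $(9/8)^s$. For $s<0$, the word $N\cdots N$ has $q\ge(N^2+1)^{\lfloor n/2\rfloor}$, and $(N^2+1)^3>(N+1)^4$ for $N\ge2$.
\end{rem}

\begin{rem}
The widths of the rectangles above show that $\tau/2=\dim_HC_N$. This is at least $\dim_HC_2$, which exceeds $1/2$ by \cite{Good}. So the bound $(\tau+1)/2$ is strictly smaller than $3s_1$ for every $N\ge2$.
\end{rem}

\begin{rem}\label{constrained}
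Although we did not need it, $\lambda_{N,s}$ is a simple dominant eigenvalue. The operator $A=\Lt_{N,s}/\lambda_{N,s}$ is compact, as in Lemma \ref{compact}. By the proof of Lemma \ref{Z}, its powers are bounded and $A^n\mathbf 1\gg1$ on the square. So a subsequence of the Ces\`aro means of $A^n\mathbf 1$ converges to a fixed vector that is positive on the square. Use it in place of $\rho$ in the proof of Lemma \ref{key}. At a maximum point $\xi=(i,z)$, we get $g(0,\hb_{1,0}^n(z))=\lambda^ng(\xi)$ for all $n\ge1$. Since $\hb_{1,0}^n(z)$ tends to $z_*=((\sqrt5-1)/2,0)$, it follows that $\lambda=1$ and $g(0,z_*)\ne0$. The fixed vectors thus form a line, and the boundedness of the powers excludes a Jordan block.
\end{rem}

\section{Appendix}\label{sec:app}

\subsection{Proof of Lemma \ref{ito}}

We omit the factor $1/(2\log2)$. Put $t=a+x$ and $\delta_t=t^{-2}-(t+1)^{-2}$. For each $a$, the terms of \eqref{op} with $0\le b\le a-1$ add up to
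\[ \frac{(1+3t)+(a-1)(1+2t)}{t^2(t+1)^2}=\frac2{t(t+1)}-x\,\delta_t , \]
and the term with $b=a$ equals $\delta_t$. The sums over $a$ telescope, and give
\[ (\Lt\rho)_1=\frac2{1+x}-\frac x{(1+x)^2}=\rho_1,\qquad(\Lt\rho)_0=\rho_1+\frac1{(1+x)^2}=\rho_0 . \]
Finally, $x\rho_0+(1-x)\rho_1=2/(1+x)$, whose integral over $[0,1]$ is $2\log2$. \qed

\subsection{Proof of Proposition \ref{domain}}

Only the last condition of Definition \ref{adm} needs checking. Let $(x,y)\in\overline\Omega$ and $(x',y')=\hb_{a,b}(x,y)$. Since $\Re(a+x)\ge3/4$, the point $x'$ lies in the closed disc with diameter $[0,4/3]$, so $|x'-1|\le1$. Moreover $|x+3/2|\ge5/4$, and hence
\[ \frac{|y'|}{|x'+2|}=\frac{|b+y|}{|2a+1+2x|}\le\frac a{2a+1/2}+\frac{|x+2|}{|x+3/2|}<\frac12+\frac75<2 . \]
Thus $(x',y')\in\Omega$. \qed

\begin{thebibliography}{99}

\bibitem{AD} J.~Aaronson and M.~Denker, \emph{Local limit theorems for partial sums of stationary sequences generated by Gibbs--Markov maps}, Stoch. Dyn. \textbf{1} (2001), 193--237.

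\bibitem{BL} V.~Berth\'e and J.~Lee, \emph{Dynamics of Ostrowski skew-product: I. Limit laws and Hausdorff dimensions}, arXiv:2108.06780.

\bibitem{Good} I.~J. Good, \emph{The fractional dimensional theory of continued fractions}, Proc. Cambridge Philos. Soc. \textbf{37} (1941), 199--228.

\bibitem{Gordin} M.~I. Gordin, \emph{The central limit theorem for stationary processes}, Dokl. Akad. Nauk SSSR \textbf{188} (1969), 739--741.

\bibitem{IG} M.~Iosifescu and \c{S}.~Grigorescu, \emph{Dependence with complete connections and its applications}, Cambridge University Press, 1990.

\bibitem{Ito} S.~Ito, \emph{Some skew product transformations associated with continued fractions and their invariant measures}, Tokyo J. Math. \textbf{9} (1986), 115--133.

\bibitem{Kato} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{Mayer} D.~H. Mayer, \emph{Approach to equilibrium for locally expanding maps in $\Rb^k$}, Comm. Math. Phys. \textbf{95} (1984), 1--15.

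\bibitem{Morris} I.~D. Morris, \emph{A short proof that the number of division steps in the Euclidean algorithm is normally distributed}, arXiv:1502.07616.

\bibitem{Nagaev} S.~V. Nagaev, \emph{Some limit theorems for stationary Markov chains}, Theory Probab. Appl. \textbf{2} (1957), 378--406.

\bibitem{Norman} M.~F. Norman, \emph{Markov processes and learning models}, Academic Press, 1972.

\bibitem{Walters} P.~Walters, \emph{Ruelle's operator theorem and $g$-measures}, Trans. Amer. Math. Soc. \textbf{214} (1975), 375--387.

\end{thebibliography}

\end{document}
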